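\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acdn}{\textsf{A\&C~DN}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\nec}{\mathsf{nec}}
\newcommand{\mim}{\mathsf{mim}}
\newcommand{\rw}{\mathsf{rw}}
\newcommand{\bp}{\mathsf{bp}}
\newcommand{\obj}{\mathsf{obj}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\conn}{\mathsf{conn}}
\newcommand{\acy}{\mathsf{acy}}
\newcommand{\rooted}{\mathsf{rooted}}
\newcommand{\cnt}{\mathsf{cnt}}
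\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\odd}{{\oplus}}

\title{A short proof of the logic-based meta-theorem for mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergougnoux, Dreier, and Jaffke [SODA 2023] proved that any fixed formula of distance neighborhood logic with acyclicity and connectivity constraints (\acdn) can be optimized in time $n^{O(w)}$ along a branch decomposition of mim-width $w$, with corresponding bounds for clique-width and rank-width. We give a short, self-contained proof. Acyclicity and connectivity are removed from the formula before the algorithm looks at the graph: a forest is certified by its roots and its depths modulo three, and the one global condition that remains is a parity count. A single dynamic program, which keeps a greedy basis over $\mathbb{F}_2$, evaluates the resulting formulas. We recover all the original run time bounds and improve several. Moreover, for each fixed formula the run time is polynomial in $n$ and the index of the $d$-neighbor equivalence, even when the formula has acyclicity constraints.
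\end{abstract}

\section{Introduction}

An algorithmic meta-theorem solves at once all problems definable in some logic. The classical examples concern monadic second-order logic on graphs of bounded tree-width~\cite{Cou90} or clique-width~\cite{CMR00}. For the more general parameter mim-width~\cite{Vat12}, a suitable logic was found by Bergougnoux, Dreier, and Jaffke~\cite{BDJ23}. Their logic \acdn{} can guess vertex sets, form their neighborhoods in powers of the graph, compare and measure the resulting sets, and ask whether they induce connected or acyclic subgraphs. It captures \textsc{Dominating Set}, \textsc{Feedback Vertex Set}, \textsc{Longest Induced Path}, and many other problems. Their theorem has become a standard tool; see~\cite{BC26} for a recent application.

Most of the work in its proof goes into connectivity and acyclicity, and in particular into understanding how an induced tree can cross a cut. We show that this analysis can be replaced by two short formulas.

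\subsection{Results}

For a formula $\phi$, let $d(\phi)\ge 2$ and $r(\phi)\ge 1$ be the largest threshold and the largest radius of its neighborhood operators. If its size measurements have values $m_1,\dots,m_s$ and the graph has $n$ vertices, let $M=\prod_{i=1}^s(\min(m_i,n)+2)$. Full definitions follow in Sections~\ref{sec:prelim} and~\ref{sec:logic}.

\begin{theorem}\label{thm:main}
Given an \acdn{} formula $\phi(X_1,\dots,X_k)$, a $k$-weighted graph $G$, and a decomposition of $G$ of width $w\ge1$, one can deterministically find a maximum-weight tuple $\tB$ of vertex sets with $G\models\phi(\tB)$, or report that there is none. With $d=d(\phi)$ and $r=r(\phi)$, this takes time
\begin{itemize}
\item $n^{O(dw|\phi|)}$ for mim-width,
\item $2^{O(drw^2|\phi|)}M^{O(1)}n^3$ for clique-width or tree-width, and $2^{O(dw|\phi|)}M^{O(1)}n^3$ if $r=1$,
\item $2^{O(drw^3|\phi|)}M^{O(1)}n^3$ for rank-width, and $2^{O(dw^2|\phi|)}M^{O(1)}n^3$ if $r=1$.
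\end{itemize}
\end{theorem}

This contains Theorems~1.1 and~1.2 of~\cite{BDJ23}. For general $r$, the exponents stated there are $O(dw|\phi|^2)$, $O(d(wr|\phi|)^2)$, and $O(dw^4(r|\phi|)^2)$, respectively. The tree-width bounds there exclude connectivity and acyclicity. We derive all cases from one statement that mentions none of these width measures.

\begin{theorem}\label{thm:nec}
Suppose that $G$ is given with a rooted layout $\cL$. Let $\nu$ bound the number of $(d(\phi),r)$-neighbor equivalence classes on either side of every cut of $\cL$, for $r=1$ and for every radius $r$ occurring in $\phi$. Then the problem of Theorem~\ref{thm:main} can be solved in time $(2\nu)^{O(|\phi|)}M^{O(1)}n^2+O(n^3)$.
\end{theorem}

\subsection{Relationship to other work}

The only earlier proof of the full meta-theorem that we know is that of~\cite{BDJ23}, which builds on Bergougnoux and Kant\'e~\cite{BK21}. After treating formulas without global constraints, it takes three further steps. First, it factorizes a connectivity matrix, using a case distinction over the empty parts of a completion and a uniqueness argument for consistent cuts. Second, it studies trees that cross a cut and defines an equivalence relation on them, whose index is bounded separately for each width measure. Third, it modifies the graph and the layout to turn forests into trees. Our proof needs none of these steps. Gonzalez and Mann~\cite{GM22} gave a direct mim-width algorithm for a closely related class of locally checkable problems with size and connectivity constraints. It follows~\cite{BK21} for connectivity and does not treat acyclicity.

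Bergougnoux and Kant\'e note that they could not bound their algorithms for acyclic problems by a polynomial in $n$ and the index of the $d$-neighbor equivalence, and that it is unclear how to apply Cut\,\&\,Count to these problems in their setting. The general bound in~\cite{BDJ23} likewise has an extra factor for acyclicity. Theorem~\ref{thm:nec} has no such factor. For example, it solves weighted \textsc{Feedback Vertex Set} in time polynomial in $n$ and the index of the $2$-neighbor equivalence.

\subsection{Techniques}

Write $\odd Z$ for ``there is an odd number of sets $Z$''. We rewrite $\phi$ as a disjunction of formulas $\exists\tY\,\odd\tZ\,\psi$ in which $\psi$ has neither quantifiers nor connectivity or acyclicity predicates. The parity quantifier can say that every component of $G[X]$ contains a root. Connectivity then means that one root suffices. For acyclicity we also guess depths modulo three. These orient the edges, and neighborhood operators check that every vertex has at most one parent and that roots have none.

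The formula $\psi$ can be checked vertex by vertex, so the usual dynamic program counts its satisfying assignments. We count only over $\tZ$, modulo two, and obtain a vector for each partial assignment of the other variables. The recurrence for these vectors is bilinear. It therefore suffices to keep a maximum-weight basis at each node.

The individual ingredients are known. The parity count, including the use of marked vertices, is Cut\,\&\,Count by Cygan et al.~\cite{CNP22}. It underlies randomized meta-theorems for tree-width~\cite{Pil11} and treedepth~\cite{BCS26}, was adapted to the neighbor equivalence for connectivity in~\cite{Ber19}, and is applied to explicit parent choices in~\cite{KPS26}. Encoding a rooted forest by depths modulo three is folklore, familiar from distributed computing. Maximum-weight bases come from the rank-based approach of Bodlaender et al.~\cite{BCKN15}. The recurrence is a counting version of that of Bui-Xuan, Telle, and Vatshelle~\cite{BTV13}, and our vertex tests resemble the check functions of~\cite{GM22}. From~\cite{BDJ23} we take the routine rewriting of formulas and the treatment of negated constraints. Our contribution is to eliminate both global constraints inside the logic, and to take the basis directly from the tables of the counting recurrence. Everything we use is proved below.

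\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\cP(A)^k$ for the set of $k$-tuples $\tB=(B_1,\dots,B_k)$ of subsets of $A$. Unions of tuples are taken coordinatewise.

\paragraph{Graphs.}
Throughout, $G$ is a simple graph on a set $V$ of $n\ge2$ vertices, possibly with named vertex subsets called \emph{colors}. For $A\subseteq V$, let $\comp A=V\setminus A$, and let $G[A,\comp A]$ be the bipartite graph formed by the edges between $A$ and $\comp A$. The neighborhood of $v$ in the power $G^r$ is $N^r(v)=\{u\mid 1\le\dist(u,v)\le r\}$.

A \emph{$k$-weighted} graph has a weight $\wt(v,S)\in\mathbb N$ for all $v\in V$ and $S\subseteq[k]$. For a tuple $\tB$ of at least $k$ subsets of $A$, put
\[
\obj_A(\tB)=\sum_{v\in A}\wt(v,\{i\in[k]\mid v\in B_i\}).
\]
The weight to be maximized is $\obj_V$. As in~\cite{BDJ23}, integers are added and compared in constant time.

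\paragraph{Graph width measures.}
A \emph{rooted layout} is a rooted tree whose leaves are the vertices of $G$ and whose internal nodes have two children. We identify each node with the set $A$ of leaves below it, and call $(A,\comp A)$ its \emph{cut}. Let $\mim(A)$ be the size of a largest induced matching of $G[A,\comp A]$, let $\rw(A)$ be the rank of its $A\times\comp A$ adjacency matrix over $\mathbb F_2$, and let $\bp(A)$ be the least number of bicliques (complete bipartite subgraphs) that partition its edges. All three are symmetric in $A$ and $\comp A$. An induced matching gives an identity submatrix and a biclique has rank one, so
\[
\mim(A)\le\rw(A)\le\bp(A).
\]
The \emph{mim-width} and \emph{rank-width} of a layout are the maxima of $\mim$ and $\rw$ over its nodes.

A clique-width expression or tree decomposition of width $w$ yields, in linear time, a layout with $\bp(A)\le w+1$ at every node. We regard this layout as the input. For an expression, take the tree of its union operations. Vertices of $A$ with the same label have the same neighbors in $\comp A$, which gives one biclique per label. For a tree decomposition, root it, attach each vertex $v$ as a new leaf to a bag containing $v$, and duplicate bags until no node has more than two children. If $A$ is the set of new leaves below a bag, then this bag meets every edge of $G[A,\comp A]$, so these edges split into at most $w+1$ stars. Finally, delete the subtrees without new leaves and suppress the nodes with one child.

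\paragraph{Neighbor equivalence.}
Following~\cite{BTV13,BDJ23}, sets $B,B'\subseteq A$ are \emph{$(d,r)$-neighbor equivalent} if $\min(d,|N^r(v)\cap B|)=\min(d,|N^r(v)\cap B'|)$ for all $v\in\comp A$. Let $\nec_{d,r}(A)$ be the number of classes. The width measures enter our proof only through the next lemma. Its first step is due to Jaffke et al.~\cite{JKST19}, its second follows Belmonte and Vatshelle~\cite{BV13}, and its third is a variant of an estimate in~\cite{BDJ23}.

\begin{lemma}\label{lem:nec}
For all $A\subseteq V$ and $d,r\ge1$:
\begin{enumerate}
\item[(a)] $\nec_{d,r}(A)\le(n+1)^{2d\,\mim(A)}$;
\item[(b)] $\nec_{d,1}(A)\le(d+1)^{\bp(A)}$ and $\nec_{d,r}(A)\le2^{2dr\,\bp(A)^2}$;
\item[(c)] $\nec_{d,1}(A)\le2^{2d\,\rw(A)^2}$ and $\nec_{d,r}(A)\le2^{4dr\,\rw(A)^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\mim(A)$, and let $\rho_r$ be the size of the family $\{N^r(a)\cap\comp A\mid a\in A\}\cup\{\emptyset\}$.

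\emph{Step 1: induced matchings of $G^r[A,\comp A]$ have size at most $2\mu$.}
Let the edges $a_ib_i$, with $a_i\in A$, form such a matching. A shortest path from $a_i$ to $b_i$ in $G$ steps from some $x_i\in A$ to some $y_i\in\comp A$. With $\ell_i=\dist(a_i,x_i)$ we have $\dist(y_i,b_i)\le r-1-\ell_i$. If $x_iy_j$ is an edge and $i\ne j$, then the walks through $x_iy_j$ and through $x_jy_jx_iy_i$ give
\[
r<\dist(a_i,b_j)\le r+\ell_i-\ell_j
\qquad\text{and}\qquad
r<\dist(a_j,b_i)\le r+2+\ell_j-\ell_i,
\]
so $\ell_i=\ell_j+1$. Hence the edges $x_iy_i$ with $\ell_i$ of a fixed parity are distinct and form an induced matching of $G[A,\comp A]$.

\emph{Step 2: $\nec_{d,r}(A)\le\rho_r^{2d\mu}$.}
In this step, neighbors are taken in $G^r[A,\comp A]$. Given $B\subseteq A$, for $i=1,\dots,d$ choose a minimal subset $S_i$ of $B\setminus(S_1\cup\dots\cup S_{i-1})$ with the same neighborhood as that set. By minimality, each vertex of $S_i$ has a neighbor shared with no other vertex of $S_i$. This gives an induced matching, so $|S_i|\le2\mu$. Let $S=S_1\cup\dots\cup S_d$. A vertex with a neighbor in $B\setminus S$ has one in every $S_i$, and so at least $d$ in $S$. Thus $S$ is equivalent to $B$. Its class is determined by the list of the sets $N^r(a)\cap\comp A$ for $a\in S$, padded with $\emptyset$ to length $2d\mu$.

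\emph{Step 3: $\rho_r\le\nec_{1,1}(A)^r$.}
For $a\in A$ and $0\le i<r$, let $F_i$ be the neighborhood of $\{x\in A\mid\dist(a,x)\le i\}$ in $G[A,\comp A]$. Every path from $a$ to $\comp A$ steps from $A$ to $\comp A$, so
\[
N^r(a)\cap\comp A=\{v\in\comp A\mid\dist(v,F_i)\le r-1-i\text{ for some }i\}.
\]
Each $F_i$ is one of the $\nec_{1,1}(A)$ neighborhoods of subsets of $A$. Taking all $F_i$ empty on the right-hand side accounts for the set $\emptyset$.

Now (a) follows from Step~2 and $\rho_r\le n+1$. The first bound in (c) follows from Step~2 and $\rho_1\le2^{\rw(A)}$. If bicliques with sides $P_i\subseteq A$ and $Q_i\subseteq\comp A$ partition the edges of $G[A,\comp A]$, then $|N^1(v)\cap B|=\sum_{i:\,v\in Q_i}|P_i\cap B|$ for $v\in\comp A$. So the numbers $\min(d,|P_i\cap B|)$ determine the class of $B$, which is the first bound in (b). The two remaining bounds follow because Steps~2 and~3 give $\nec_{d,r}(A)\le\nec_{1,1}(A)^{2dr\mu}$.
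\end{proof}

\section{Distance neighborhood logic}\label{sec:logic}

\paragraph{Syntax and semantics.}
We recall the logic of~\cite{BDJ23}. \emph{Terms} denote vertex sets. They are built from set variables, colors, and $\emptyset$ by complementation, $\cap$, $\cup$, $\setminus$, and the operators
\[
N^r_d(t)=\{v\in V\mid |N^r(v)\cap t|\ge d\}
\]
with \emph{threshold} $d\ge1$ and \emph{radius} $r\ge1$. The atoms are
\begin{itemize}
\item \emph{size measurements} $|t|\le m$, $|t|=m$, and $|t|\ge m$, with \emph{value} $m\in\mathbb N$;
\item \emph{comparisons} $t_1=t_2$, $t_1\subseteq t_2$, and $t_1\supseteq t_2$;
\item $\conn(t)$ and $\acy(t)$, which say that $G[t]$ has at most one component and that $G[t]$ has no cycle;
\item $x=y$, $E(x,y)$, $x\in Y$, and $\mathbf P(x)$, for vertex variables $x,y$, a set variable $Y$, and a color $\mathbf P$.
\end{itemize}
Formulas of \acdn{} are built from atoms by $\wedge$, $\vee$, negation of quantifier-free formulas, and existential quantification over vertices and vertex sets. The length $|\phi|$ counts each number as one symbol. We let $d(\phi)$ be the maximum of $2$ and the thresholds in $\phi$, and $r(\phi)$ the maximum of $1$ and the radii in $\phi$.

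\subsection{A parity normal form}

A \emph{parity formula} is an expression $\exists\tY\,\odd\tZ\,\psi$, where $\tY$ and $\tZ$ are tuples of set variables and $\psi$ is a Boolean combination of size measurements and comparisons. It holds if, for some value of $\tY$, an odd number of values of $\tZ$ satisfy $\psi$. Either tuple may be empty; for empty $\tZ$, the expression $\odd\tZ\,\psi$ just means $\psi$. A product is odd exactly when both factors are, so after renaming bound variables apart,
\begin{equation}\label{eq:and}
(\exists\tY\,\odd\tZ\,\psi)\wedge(\exists\tY'\,\odd\tZ'\,\psi')\ \equiv\ \exists\tY\tY'\,\odd\tZ\tZ'\,(\psi\wedge\psi').
\end{equation}
Thus parity formulas are closed under conjunction and existential set quantification. The next lemma contains all our reasoning about connectivity and acyclicity.

\begin{lemma}\label{lem:ac}
Each of $\conn(X)$, $\acy(X)$, $\neg\conn(X)$, and $\neg\acy(X)$ is equivalent to a parity formula whose neighborhood operators are among $N^1_1,N^1_2$ and whose size measurements have value~$1$.
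\end{lemma}

\begin{proof}
Define
\[
\rooted(X,Y)\ :=\ \odd Z\,\bigl(Z\subseteq X\setminus Y\ \wedge\ N^1_1(Z)\cap X\subseteq Z\bigr).
\]
The sets $Z$ counted here are the unions of components of $G[X]$ that avoid $Y$. If there are $c$ such components, then there are $2^c$ such sets. So $\rooted(X,Y)$ holds if and only if every component of $G[X]$ meets $Y$. In particular,
\[
\conn(X)\ \equiv\ \exists Y\,\bigl(|Y|\le1\wedge\rooted(X,Y)\bigr).
\]
Next we claim that, with indices modulo three,
\begin{align*}
\acy(X)\ \equiv\ \exists Y L_0L_1L_2\,\Bigl(&\rooted(X,Y)\ \wedge\ X=L_0\cup L_1\cup L_2\\
&\wedge\ \textstyle\bigwedge_i\ L_i\cap\bigl(L_{i-1}\cup N^1_1(L_i)\bigr)=\emptyset\\
&\wedge\ \textstyle\bigwedge_i\ L_i\cap N^1_2(L_{i-1})=\emptyset\\
&\wedge\ \textstyle\bigwedge_i\ Y\cap L_i\cap N^1_1(L_{i-1})=\emptyset\Bigr).
\end{align*}
If $G[X]$ is a forest, root each component, let $Y$ be the set of roots, and let $L_i$ consist of the vertices of depth $i$ modulo three. A vertex of $L_i$ has its parent, if any, in $L_{i-1}$ and its children in $L_{i+1}$, so all conditions hold. Conversely, the first two lines make $L_0,L_1,L_2$ a partition of $X$ into independent sets. Each edge of $G[X]$ therefore joins $L_i$ and $L_{i-1}$ for exactly one $i$; direct it towards $L_{i-1}$. By the last two lines, every vertex of $X$ has out-degree at most one, and those in $Y$ have out-degree zero. Every component meets $Y$, so it has fewer edges than vertices and is a tree.

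Finally, a graph is disconnected if and only if some union of components is nonempty and proper. It has a cycle if and only if some nonempty induced subgraph has minimum degree at least two. Hence
\begin{align*}
\neg\conn(X)&\ \equiv\ \exists Y\,\bigl(Y\ne\emptyset\wedge Y\ne X\wedge Y\subseteq X\wedge N^1_1(Y)\cap X\subseteq Y\bigr),\\
\neg\acy(X)&\ \equiv\ \exists Y\,\bigl(Y\ne\emptyset\wedge Y\subseteq X\cap N^1_2(Y)\bigr).
\end{align*}
By~\eqref{eq:and}, all four right-hand sides can be written as parity formulas.
\end{proof}

\begin{lemma}\label{lem:normal}
An \acdn{} formula $\phi(X_1,\dots,X_k)$ can be converted in time $2^{O(|\phi|)}$ into an equivalent disjunction of parity formulas of length $O(|\phi|)$. Each of them uses only $N^1_1$, $N^1_2$, and the neighborhood operators of $\phi$. Its size measurements are those of $\phi$ and further ones of value~$1$.
\end{lemma}

\begin{proof}
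Replace each vertex variable $x$ by a fresh set variable $X$ constrained by $|X|=1$. The atoms on vertex variables become $X=Y$, $X\subseteq N^1_1(Y)$, $X\subseteq Y$, and $X\subseteq\mathbf P$. Move the quantifiers to the front. Use the truth table of the quantifier-free part to write it as a disjunction of conjunctions, each containing every atom once, possibly negated, and distribute the quantifiers over the disjunction. In each conjunction, replace the literals involving $\conn(t)$ or $\acy(t)$ according to Lemma~\ref{lem:ac}, with $t$ in place of $X$, and apply~\eqref{eq:and}. Each literal grows by a constant factor.
\end{proof}

\section{Dynamic programming with a parity quantifier}\label{sec:dp}

We now describe the algorithm. It applies to any condition that each vertex can check from its own membership in the sets and from capped counts.

\begin{definition}
A \emph{local system} on $V$ consists of $q$ counters and one test for each vertex. Counter $j\in[q]$ has a cap $d_j\in\mathbb N$ and a set $\Gamma_j(v)\subseteq V$ for every $v\in V$. For $\tC\in\cP(V)^q$, let $\cnt(\tC)$ be the $V\times[q]$ table with entries $\min(d_j,|\Gamma_j(v)\cap C_j|)$. The \emph{test} of $v$ is a Boolean function of $\{j\mid v\in C_j\}$ and row $v$ of $\cnt(\tC)$. The tuple $\tC$ is \emph{valid} if all tests accept.
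\end{definition}

The \emph{trace} of $\tC\in\cP(A)^q$ is the restriction of $\cnt(\tC)$ to the rows in $\comp A$. Let $\cT(A)$ be the set of these traces. For tables $s$ and $s'$, let $s\boxplus s'$ be their entrywise sum, capped at $d_j$ in column $j$, \emph{on the rows that they have in common}. This operation is associative and commutative. If $A,A'$ are disjoint, $\tC\in\cP(A)^q$, and $\tC'\in\cP(A')^q$, then $\cnt(\tC\cup\tC')=\cnt(\tC)\boxplus\cnt(\tC')$. Consequently,
\begin{equation}\label{eq:traces}
\cT(A\cup A')=\{s\boxplus s'\mid s\in\cT(A),\ s'\in\cT(A')\}.
\end{equation}

Fix $p$ with $k\le p\le q$. An \emph{extension} of $\tB\in\cP(A)^p$ is a tuple in $\cP(A)^q$ that begins with $\tB$. A tuple in $\cP(V)^p$ is a \emph{solution} if it has an odd number of valid extensions.

A table $e\in\cT(\comp A)$ has its rows in $A$ and describes a possible contribution from outside $A$. We call $\tC\in\cP(A)^q$ \emph{$e$-valid} if the tests of all vertices of $A$ accept when they read $\cnt(\tC)\boxplus e$ in place of $\cnt(\tC)$.

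\begin{definition}
The \emph{signature} of $\tB\in\cP(A)^p$ is the vector $\sigma_A(\tB)\in\mathbb F_2^{\cT(A)\times\cT(\comp A)}$ whose entry at $(s,e)$ is the number, modulo two, of $e$-valid extensions of $\tB$ with trace $s$.
\end{definition}

\begin{lemma}\label{lem:bilinear}
Let $A$ be the disjoint union of $A_1$ and $A_2$, and let $\tB_i\in\cP(A_i)^p$ for $i=1,2$. Then
\[
\sigma_A(\tB_1\cup\tB_2)[s,e]=\sum_{\substack{s_1\in\cT(A_1),\ s_2\in\cT(A_2)\\ s_1\boxplus s_2=s}}
\sigma_{A_1}(\tB_1)[s_1,e\boxplus s_2]\cdot\sigma_{A_2}(\tB_2)[s_2,e\boxplus s_1].
\]
In particular, $\sigma_A(\tB_1\cup\tB_2)$ is a bilinear function of $\sigma_{A_1}(\tB_1)$ and $\sigma_{A_2}(\tB_2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:traces} we have $e\boxplus s_2\in\cT(\comp{A_1})$ and $e\boxplus s_1\in\cT(\comp{A_2})$, so the sum is well defined. The extensions $\tC$ of $\tB_1\cup\tB_2$ correspond bijectively, via $\tC=\tC_1\cup\tC_2$, to pairs of extensions $\tC_i$ of $\tB_i$. If $\tC_i$ has trace $s_i$, then $\tC$ has trace $s_1\boxplus s_2$. On the rows in $A_1$, the table $\cnt(\tC)\boxplus e$ equals $\cnt(\tC_1)\boxplus(e\boxplus s_2)$, and symmetrically on $A_2$. So $\tC$ is $e$-valid if and only if $\tC_1$ is $(e\boxplus s_2)$-valid and $\tC_2$ is $(e\boxplus s_1)$-valid. Grouping the pairs by $(s_1,s_2)$ gives the formula.
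\end{proof}

\begin{theorem}\label{thm:dp}
Suppose we are given a local system on a $k$-weighted graph, the number $p$, and a rooted layout with $|\cT(A)|,|\cT(\comp A)|\le K$ at every node $A$. Then we can find a maximum-weight solution, or report that there is none, in time $(2^qK)^{O(1)}n^2$ plus at most $2^qKn$ evaluations of tests.
\end{theorem}

\begin{proof}
For $\cB\subseteq\cP(A)^p$, compute $\reduce(\cB)$ as follows. Scan $\cB$ in order of nonincreasing $\obj_A$, and keep a tuple exactly when its signature is outside the span of the signatures kept so far. At most $K^2$ tuples are kept. The algorithm sets
\[
\cB_A=
\begin{cases}
\reduce(\cP(A)^p)&\text{if $A$ is a leaf,}\\
\reduce(\{\tB_1\cup\tB_2\mid\tB_1\in\cB_{A_1},\ \tB_2\in\cB_{A_2}\})&\text{if $A$ has children $A_1,A_2$,}
\end{cases}
\]
and returns $\cB_V$.

\smallskip\noindent\textbf{Correctness.}
Call $\cB\subseteq\cP(A)^p$ \emph{representative} if every $\tB\in\cP(A)^p$ satisfies
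\[
\sigma_A(\tB)\in\operatorname{span}\{\sigma_A(\tB')\mid\tB'\in\cB,\ \obj_A(\tB')\ge\obj_A(\tB)\}.
\]
We show by induction that each $\cB_A$ is representative. The routine $\reduce$ preserves this property, since the signature of a discarded tuple is a sum of signatures of kept tuples of at least its weight. This settles the leaves. At an internal node, write $\tB=\tB_1\cup\tB_2$ with $\tB_i\in\cP(A_i)^p$. By induction, $\sigma_{A_i}(\tB_i)$ is a sum of signatures of tuples $\tB_i'\in\cB_{A_i}$ with $\obj_{A_i}(\tB_i')\ge\obj_{A_i}(\tB_i)$. By Lemma~\ref{lem:bilinear}, $\sigma_A(\tB)$ is the sum of $\sigma_A(\tB_1'\cup\tB_2')$ over all pairs of these tuples. Each such union has weight $\obj_{A_1}(\tB_1')+\obj_{A_2}(\tB_2')\ge\obj_A(\tB)$. So the family passed to $\reduce$ is representative, and hence so is $\cB_A$.

At the root, $\cT(V)$ contains only the table with no rows, and $\cT(\emptyset)$ only the zero table. Thus $\sigma_V(\tB)$ is a single bit, equal to $1$ exactly when $\tB$ is a solution. It follows that $\cB_V$ is empty if there is no solution, and otherwise consists of one solution of maximum weight.

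\smallskip\noindent\textbf{Run time.}
We first compute $\cT(A)$ at the leaves from the definition. Using~\eqref{eq:traces}, we then compute all $\cT(A)$ bottom-up and all $\cT(\comp A)$ top-down, the latter from $\comp{A_1}=\comp A\cup A_2$ and $\comp{A_2}=\comp A\cup A_1$. We number the traces and store the result of each addition. A table has at most $qn$ entries, so this takes time $(2^qK)^{O(1)}n$ per node. The signatures at a leaf need at most $2^qK$ tests. An internal node has at most $K^4$ candidate tuples. Each is formed in time $O(qn)$, and Lemma~\ref{lem:bilinear} gives its signature in time $O(K^3)$. By sorting and Gaussian elimination, $\reduce$ takes time $(2^qK)^{O(1)}$. There are $2n-1$ nodes.
\end{proof}

\section{The algorithmic meta-theorem}

It remains to read a parity formula as a local system.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Compute all distances in $G$ in time $O(n^3)$ and apply Lemma~\ref{lem:normal}. We optimize each of the $2^{O(|\phi|)}$ disjuncts $\exists\tY\,\odd\tZ\,\psi$ separately and return the best answer.

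First rewrite the comparisons in $\psi$ as size measurements of value $0$: an equality is two inclusions, and $t_1\subseteq t_2$ means $|t_1\setminus t_2|=0$. Then, in each occurrence of $N^r_d(t)$ or $|t|$, innermost first, replace $t$ by a fresh variable $U$ and record the definition $U=t$. Let $\psi'$ be the resulting formula. Every assignment of the old variables extends in exactly one way to an assignment satisfying the definitions, and under this extension $\psi'$ has the same truth value as $\psi$.

List the $q=O(|\phi|)$ variables so that the first $p$ are $X_1,\dots,X_k,\tY$. Give each variable a counter:
\begin{itemize}
\item a variable introduced for $N^r_d(t)$ has $\Gamma(v)=N^r(v)$ and cap $d(\phi)$;
\item a variable introduced for a size measurement of value $m$ has $\Gamma(v)=V$ and cap $m+1$;
\item an old variable has $\Gamma(v)=\emptyset$ and cap $0$.
\end{itemize}
Row $v$ of the count table determines whether $v$ belongs to each occurring term $N^r_d(U)$. It also determines the truth value of every size measurement, and hence of $\psi'$. So we can let the test of $v$ accept exactly when $\psi'$ holds and $v\in U\Leftrightarrow v\in t$ for every definition $U=t$. A test takes time $O(|\phi|)$.

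The valid tuples are the assignments that satisfy $\psi'$ and all definitions. Hence the solutions are exactly the values of $(X_1,\dots,X_k,\tY)$ that satisfy $\odd\tZ\,\psi$. The weight depends only on the first $k$ coordinates, so these coordinates of a maximum-weight solution are optimal for the disjunct.

Finally, consider a trace on either side of a cut of $\cL$. A column of the first kind has at most $\nu$ possible values. A column of the second kind is constant and has at most $\min(m,n)+2$ possible values; this is at most $3$ for the size measurements that we added. A column of the third kind is zero. So Theorem~\ref{thm:dp} applies with $K=(3\nu)^qM$ and gives the claimed run time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:nec} to both sides of each cut, and substitute the resulting value of $\nu$ into Theorem~\ref{thm:nec}. For mim-width we may take $\nu=(n+1)^{2dw}$, and we use $M\le(n+2)^{|\phi|}$. For clique-width and tree-width we have $\bp(A)\le w+1$, so we may take $\nu=2^{2dr(w+1)^2}$, or $\nu=(d+1)^{w+1}$ if $r=1$. For rank-width we may take $\nu=2^{4drw^3}$, or $\nu=2^{2dw^2}$ if $r=1$.
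\end{proof}

\begin{thebibliography}{99}

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
Graph classes with structured neighborhoods and algorithmic applications.
\emph{Theoret. Comput. Sci.} 511:54--65, 2013.

\bibitem{Ber19}
B.~Bergougnoux.
\emph{Matrix decompositions and algorithmic applications to (hyper)graphs}.
PhD thesis, Universit\'e Clermont Auvergne, 2019.

\bibitem{BCS26}
B.~Bergougnoux, V.~Chekan, and G.~Stamoulis.
A logic-based algorithmic meta-theorem for treedepth: Single exponential FPT time and polynomial space.
In \emph{SODA 2026}. arXiv:2510.19793.

\bibitem{BDJ23}
B.~Bergougnoux, J.~Dreier, and L.~Jaffke.
A logic-based algorithmic meta-theorem for mim-width.
In \emph{SODA 2023}. arXiv:2202.13335.

\bibitem{BK21}
B.~Bergougnoux and M.~M. Kant\'e.
More applications of the $d$-neighbor equivalence: Acyclicity and connectivity constraints.
\emph{SIAM J. Discrete Math.} 35(3):1881--1926, 2021.

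\bibitem{BCKN15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
\emph{Inform. and Comput.} 243:86--111, 2015.

\bibitem{BC26}
\'E.~Bonnet and Y.~Chang.
Graphs of twin-width at most 2 have bounded mim-width.
arXiv:2611.39623, 2026.

\bibitem{BTV13}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theoret. Comput. Sci.} 511:66--76, 2013.

\bibitem{Cou90}
B.~Courcelle.
The monadic second-order logic of graphs. I. Recognizable sets of finite graphs.
\emph{Inform. and Comput.} 85(1):12--75, 1990.

\bibitem{CMR00}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
Linear time solvable optimization problems on graphs of bounded clique-width.
\emph{Theory Comput. Syst.} 33(2):125--150, 2000.

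\bibitem{CNP22}
M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij, and J.~O. Wojtaszczyk.
Solving connectivity problems parameterized by treewidth in single exponential time.
\emph{ACM Trans. Algorithms} 18(2), 2022. Preliminary version in \emph{FOCS 2011}.

\bibitem{GM22}
C.~L. Gonzalez and F.~Mann.
On $d$-stable locally checkable problems parameterized by mim-width.
arXiv:2203.15724, 2022.

\bibitem{JKST19}
L.~Jaffke, O.~Kwon, T.~J.~F. Str{\o}mme, and J.~A. Telle.
Mim-width III. Graph powers and generalized distance domination problems.
\emph{Theoret. Comput. Sci.} 796:216--236, 2019.

\bibitem{KPS26}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\bibitem{Pil11}
M.~Pilipczuk.
Problems parameterized by treewidth tractable in single exponential time: A logical approach.
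In \emph{MFCS 2011}.

\bibitem{Vat12}
M.~Vatshelle.
\emph{New width parameters of graphs}.
PhD thesis, University of Bergen, 2012.

\end{thebibliography}

\end{document}
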